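\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

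\title[How wide must a shallow network be?]{Approximation of Lipschitz radial functions:\\ how wide must a shallow network be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many neurons a network with one hidden layer needs to approximate every $1$-Lipschitz radial function on the unit ball of $\dR^d$ with uniform error $\eps$. The logarithm of this number has order $\log d+d\log(1+1/(d\eps))$, uniformly in $d$ and $\eps$. This closes the gap between the upper and lower bounds of Safran, Eldan, and Shamir. When $\log d\ll 1/\eps\ll d$, the number is $\exp((\pi^2/8+o(1))/\eps)$. We also find the exact exponent for the cone function, in terms of Bernstein's constant. The upper bounds use ReLU units, and the lower bounds allow arbitrary weights and activations. The proofs rest on a rank inequality for Gaussian means, Laguerre polynomials, harmonic measure, and approximation by entire functions of exponential type.
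\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $B^d$ be the closed unit ball of $\dR^d$ for the Euclidean norm $\|\cdot\|$, where $d\geq2$. A \emph{shallow ReLU network of width $N$} is a function
\[
  F(x)=a_0+\sum_{i=1}^N a_i\big(\ip{w_i}{x}-b_i\big)_+,
  \qquad a_i,b_i\in\dR,\quad w_i\in\dR^d,
\]
where $t_+:=\max\{t,0\}$. A \emph{ridge sum of length $N$} is a function
\begin{equation}\label{eq:ridge}
  F(x)=\sum_{i=1}^N g_i\big(\ip{w_i}{x}\big),\qquad \|w_i\|=1,
\end{equation}
where the $g_i:\dR\to\dR$ are locally bounded Borel functions. We always take $N\geq1$. Every network with one hidden layer of $N$ units is a ridge sum of length $N$, whatever its weights and its locally bounded Borel activations.

For a \emph{profile} $f:[0,1]\to\dR$, let $\sN(f;d,\eps)$ be the least width of a shallow ReLU network $F$ such that
\begin{equation}\label{eq:approx}
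  \sup_{x\in B^d}\big|F(x)-f(\|x\|)\big|\leq\eps,
\end{equation}
and let $\sR(f;d,\eps)$ be the least length of a ridge sum satisfying \eqref{eq:approx}. We write $\sN(d,\eps)$ and $\sR(d,\eps)$ for the suprema over all $1$-Lipschitz profiles. Clearly $\sR\leq\sN$. Restriction to a subspace shows that both are nondecreasing in $d$.

With two hidden layers, a width polynomial in $d/\eps$ suffices for \eqref{eq:approx}, since the first layer can approximate $\|x\|^2$. For this reason radial functions are the standard test of the advantage of depth \cite{ES16,Dan17,SS17}. Safran, Eldan, and Shamir \cite{SES19} asked whether the large width needed with one hidden layer is caused by the dimension or by the accuracy. They proved that
\begin{equation}\label{eq:SES}
  \log\sN(d,\eps)=O\big(\eps^{-9}\log(d/\eps)\big)
  \qquad\text{and}\qquad
  \log\sN(d,\eps)=O\big(d\log(1/\eps)\big).
\end{equation}
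Their lower bound on the ball is $2^{cd\log d}$. It requires $\eps$ of order $d^{-3}$ and weights at most exponential in $d$. They noted that the exponent $9$ might be improvable, and described the removal of the weight restriction on a compact domain as a major open problem. The true dependence of the width on the pair $(d,\eps)$ was thus left undetermined.

\subsection{Main results}

The letters $c$ and $C$ denote positive absolute constants, unless a dependence is indicated. Our first result gives the order of the logarithm of the width for all values of the parameters.

\begin{theorem}[Order of the optimal width]\label{thm:order}
For $d\geq2$ and $0<\eps\leq\frac14$, put
\[
  \Lambda(d,\eps):=\log d+d\log\Big(1+\frac1{d\eps}\Big).
\]
Then
\[
  c\,\Lambda(d,\eps)\leq\log\sR(d,\eps)\leq\log\sN(d,\eps)\leq C\,\Lambda(d,\eps).
\]
\end{theorem}

In particular, the width is polynomial in $d$ if and only if $1/\eps=O(\log d)$. It is exponential in $d$ as soon as $\eps$ has order $1/d$. The theorem also holds for the other usual activations, see Remark~\ref{rem:activations}.

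Theorem~\ref{thm:order} follows from two finer statements, one on each side of $\eps=1/d$. The first of them is the main result of the paper.

\begin{theorem}[Sharp exponent in high dimension]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:upper} For all $d\geq2$ and $0<\eps\leq\frac14$,
\[
  \sN(d,\eps)\leq C\,d\,\eps^{-23}\exp\Big(\frac{\pi^2}{8\eps}\Big).
\]
\item\label{it:lower} If $\eps\to0$ and $d\eps\to\infty$, then
\[
  \sR(d,\eps)\geq\exp\Big(\frac{\pi^2-o(1)}{8\eps}\Big).
\]
\end{enumerate}
\end{theorem}

At a fixed accuracy the width is therefore linear in $d$, whereas the first bound in \eqref{eq:SES} is a polynomial of degree $O(\eps^{-9})$. We have not optimized the power of $\eps$ in \ref{it:upper}.

\begin{theorem}[High accuracy]\label{thm:fine}
For $d\geq2$ and $0<\eps\leq\min\{\frac14,\frac1d\}$,
\[
  \Big(\frac{c}{d\eps}\Big)^{d-1}\leq\sR(d,\eps)\leq\sN(d,\eps)\leq\Big(\frac{C}{d\eps}\Big)^{d+11}.
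\]
\end{theorem}

Together with the elementary bound $\sR(d,\eps)\geq d$, these theorems give three asymptotic regimes. We write $a\ll b$ for $a/b\to0$.

\begin{corollary}[Three regimes]\label{cor:regimes}
As $d\to\infty$ with $\eps=\eps(d)\leq\frac14$,
\[
  \log\sN(d,\eps)\sim\log\sR(d,\eps)\sim
  \begin{cases}
    \log d & \text{if } 1/\eps\ll\log d,\\[.5ex]
    \dfrac{\pi^2}{8\eps} & \text{if } \log d\ll1/\eps\ll d,\\[1.5ex]
    d\log\dfrac1{d\eps} & \text{if } d\ll1/\eps.
  \end{cases}
\]
\end{corollary}

In each regime, a free choice of activation for every neuron gains nothing over the ReLU at leading order. At the two transitions, where $1/\eps$ is comparable to $\log d$ or to $d$, we determine $\log\sN$ only up to a constant factor.

The constant $\pi^2/8$ comes from the substitution $\|x\|=\sech\tau$. In high dimension, a shallow network of width $N$ resolves a radial profile about as well as an entire function of $\tau$ of exponential type $\frac2\pi\log N$. Propositions~\ref{prop:upper} and~\ref{prop:lower} make the two directions of this statement precise. The difficulty at radius $r$ is measured by
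\begin{equation}\label{eq:kappa}
  \kappa(r):=\Big|\frac{\rd r}{\rd\tau}\Big|=r\sqrt{1-r^2},
\end{equation}
whose maximum $\frac12$ is attained at $r=1/\sqrt2$.

These propositions also apply to individual profiles. For $u:\dR\to\dR$ and $\xi>0$, let
\[
  \cE_\xi(u):=\inf\Big\{\sup_{\dR}|u-\Phi| : \Phi\text{ is entire of exponential type at most }\xi\Big\}.
\]
The number $\beta:=\cE_1(|\cdot|)=0.28016\ldots$ is Bernstein's constant, see \cite{Lub07,VC85}. The next result concerns the cone function, a dilate of which serves as a hard example in \cite{SES19}.

\begin{theorem}[The cone]\label{thm:cone}
Let $0<r_0<1$ and $f(r)=(r_0-r)_+$. If $d\to\infty$ and $\log d\ll1/\eps\ll d$, then
\[
  \log\sN(f;d,\eps)\sim\log\sR(f;d,\eps)\sim\frac{\pi\beta\,r_0\sqrt{1-r_0^2}}{4\eps}.
\]
\end{theorem}

Thus a profile with a single corner already requires a width exponential in $1/\eps$.

\subsection{Connection to other works}

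The radial lower bounds of \cite{ES16,Dan17,SES19}, once normalized to Lipschitz constant $1$, concern accuracies of order $d^{-3}$ or smaller. They assume either bounded weights or an unbounded domain; see \cite[Table~1]{SRV24}. Another upper bound that is polynomial in $d$ for fixed $\eps$ is \cite[Corollary~13]{VJOB22}. Wojtowytsch \cite{Woj22} studied the weight norm of radial bump functions. Bortolotto, Ganacim, and Oliveira \cite{BGO26} proved a radial depth separation in Gaussian $L^2$ for subexponential weights.

For targets that are not radial, Safran, Reichman, and Valiant \cite{SRV24} obtained an exponential separation on the ball at constant accuracy, for exponentially bounded weights. Matching width bounds for general Lipschitz functions under product distributions appear in \cite{HSSV21} for random hidden weights, and in \cite{Prod26}, which allows unrestricted weights. These results do not determine $\sN(d,\eps)$.

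In fixed dimension, Oskolkov \cite{Osk97} (for $d=2$) and Konovalov, Leviatan, and Maiorov \cite{KLM08} compared ridge and polynomial approximation of radial functions in $L^2$, with constants depending on $d$. Lemma~\ref{lem:KLM} is a version of their comparison with explicit constants. It gives the lower bounds in Theorems~\ref{thm:order} and~\ref{thm:fine}, but not the constant in Theorem~\ref{thm:sharp}.

Several other ingredients are known. Radial functions are represented by averages of random neurons in \cite{SES19}, and with Gaussian weights in \cite{BJTX19}. Sampling from such a representation is Maurey's method \cite{Pis81}. The upper bound in Theorem~\ref{thm:fine} follows the Fourier approach of \cite{Bar93,KB18}, as does the second bound in \eqref{eq:SES}. The fact that the Hermite tensors of a narrow network have flattenings of low rank is used, for example, by Bruna \cite[Section~4.7]{Bru26}. What we add is a form of this rank bound that uses only values on the ball and loses only a factor $2$, the analytic continuation of spherical averages that it implies, and a construction that matches the resulting lower bound.

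\section{Proofs}

Section~\ref{sec:notation} fixes notation and records a sampling lemma. The two halves of Theorem~\ref{thm:sharp} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, each through a proposition valid for all Lipschitz profiles. In Section~\ref{sec:cone} we apply the same propositions to the cone. Theorem~\ref{thm:fine} is proved in Section~\ref{sec:fine}, and Theorem~\ref{thm:order} is deduced in Section~\ref{sec:order}. The classical facts that we use are stated in Appendix~\ref{app:facts}.

\subsection{Notation and a sampling lemma}\label{sec:notation}

We write $\gamma_d$ for the standard Gaussian density on $\dR^d$ and $\sigma$ for the uniform probability measure on the unit sphere. The spherical average of a function $F$ is
\[
  \bar F(r):=\int F(r\theta)\,\rd\sigma(\theta).
\]
The space of homogeneous polynomials of degree $j$ on $\dR^d$ has dimension $D_j:=\binom{d+j-1}{j}$. For $a>0$, the \emph{sawtooth} $\varphi_a$ is the $4a$-periodic function equal to $a-|y|$ on $[-2a,2a]$. It is $1$-Lipschitz, and $\varphi_a(2ak)=(-1)^ka$ for integers $k$.

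\begin{lemma}[Sampling]\label{lem:sampling}
Let $(a,w,b)$ be a random element of $\dR\times\dR^d\times[0,\infty)$, and put $X(x):=a\,(|\ip wx|-b)_+$. Suppose that $|a|\leq K$, where $K\geq1$, and that
\[
  \dE\exp\big(\ip wx^2/4\big)\leq2,\qquad \dE X(x)^2\leq V\qquad(x\in B^d).
\]
Let $0<\eta\leq1$ and $\ell:=8+\log(K/\eta)$. Then $x\mapsto\dE X(x)$ is within $\eta$, uniformly on $B^d$, of a shallow ReLU network of width at most $Cd\ell^2(V+K)\eta^{-2}$.
\end{lemma}

The assumption on $w$ holds if $w$ is standard Gaussian, and also if $\|w\|=1$.

\begin{proof}
Let $X_1,\dots,X_n$ be independent copies of $X$, with weights $w_1,\dots,w_n$, where
\[
  n:=\lceil16d\ell^2(V+K)\eta^{-2}\rceil.
\]
Their mean $F$ is a ReLU network of width $2n$, because $(|t|-b)_+=(t-b)_++(-t-b)_+$ for $b\geq0$.

Fix $x\in B^d$ and put $Y:=|\ip wx|$. Since $y\leq y^2/4-y$ for $y\geq8$, we have $\dE[e^Y1_{Y>\ell}]\leq2e^{-\ell}$. As $|X(x)|\leq KY$, every integer $p\geq2$ satisfies
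\[
  \dE|X(x)|^p\leq V(K\ell)^{p-2}+2\,p!\,K^pe^{-\ell}\leq\frac{p!}2(V+K\eta)(K\ell)^{p-2}.
\]
By Bernstein's inequality \eqref{eq:bernstein},
\[
  \dP\big(|F(x)-\dE X(x)|>\eta/2\big)\leq2\exp\Big(-\frac{n\eta^2}{8\ell(V+K)}\Big)\leq2e^{-2d\ell}.
\]
The ball has an $\eta/(16K)$-net with at most $(1+32K/\eta)^d\leq e^{d\ell}$ points. So, except with probability $2e^{-d\ell}$, the error on this net is at most $\eta/2$.

For a unit vector $v$, the inequality $y\leq1+y^2/4$ gives $\dE e^{|\ip wv|}\leq e^2$. Hence $\dE|\ip wv|\leq2$ and $\dP(\sum_i|\ip{w_i}v|>3n)\leq e^{-n}$. Using a $\frac12$-net of the sphere we obtain, except with probability $5^de^{-n}$,
\begin{equation}\label{eq:seminorm}
  \frac1n\sum_{i=1}^n|\ip{w_i}v|\leq6\|v\|\qquad(v\in\dR^d).
\end{equation}
In that case $F-\dE X$ is $8K$-Lipschitz. The two exceptional probabilities have sum less than $1$, and outside both events the error on $B^d$ is at most $\eta$.
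\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}\ref{it:upper} (upper bound)}\label{sec:upper}

\begin{proposition}[From entire functions to networks]\label{prop:upper}
Let $f$ be a $1$-Lipschitz profile, $\xi\geq1$, and $0<\eta\leq\frac12$. If $\eps\geq\cE_\xi(f\circ\sech)+4\eta$, then
\[
  \sN(f;d,\eps)\leq C\,d\,\xi^3\eta^{-10}e^{\pi\xi/2}.
\]
\end{proposition}

\begin{proof}
We may assume that $f(0)=0$.

\medskip
\emph{Step 1: a bounded holomorphic function on the disc.}
Choose $\Phi$ of exponential type at most $\xi$ within $\cE_\xi(f\circ\sech)+\eta$ of $f\circ\sech$. After symmetrization, $\Phi$ is even and real on $\dR$. Also $|\Phi|\leq3$ on $\dR$. The odd function $\artanh$ maps the unit disc onto the strip $|\Imag\tau|<\pi/4$. By \eqref{eq:PL}, the function
\[
  h(z):=\Phi(\artanh\sqrt z)=\sum_{j\geq0}h_jz^j
\]
is therefore holomorphic on the unit disc and bounded by $M:=3e^{\pi\xi/4}$. Its coefficients are real, and $\sum_jh_j^2\leq M^2$. If $r=\sech\tau$ with $\tau$ real, then $h(1-r^2)=\Phi(\tau)$.

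Put $\rho:=1-\eta^2$. For $r\in[0,1]$ we have $\rho(1-r^2)=1-r_1^2$, where $r_1\in(0,1]$ and $r\leq r_1\leq r+\eta$. Hence
\begin{equation}\label{eq:step1}
  \big|h\big(\rho(1-r^2)\big)-f(r)\big|\leq\cE_\xi(f\circ\sech)+2\eta\qquad(0\leq r\leq1).
\end{equation}

\medskip
\emph{Step 2: a Gaussian representation.}
Let $Z$ be a standard real Gaussian variable, and set
\[
  g_n:=\sum_{j=0}^n(-\rho)^jh_j\frac{2^jj!}{(2j)!}\He_{2j}.
\]
By \eqref{eq:hermite}, $\dE g_n(rZ)=\sum_{j\leq n}h_j\rho^j(1-r^2)^j$. The second derivatives $g_n''$ converge in $L^2(\gamma_1)$ to a function $G$, because
\[
  \int G^2\gamma_1=\sum_{j\geq1}\rho^{2j}h_j^2\frac{4^j(j!)^2}{(2j-2)!}
  \leq\sum_{j\geq1}(2j)^3e^{-2j\eta^2}h_j^2\leq A^2,\qquad A:=2M\eta^{-3}.
\]
Here we used $\binom{2j}{j}\geq4^j/(2j)$. For $0\leq r\leq1$, $b\geq0$, and $k\in\{1,2\}$,
\begin{equation}\label{eq:mk}
  m_k(r,b):=\dE(r|Z|-b)_+^k\leq2\gamma_1(b)\int_0^\infty s^ke^{-s^2/2}\,\rd s\leq3\gamma_1(b).
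\end{equation}
Since $g_n$ is even, $g_n(t)=g_n(0)+\int_0^\infty g_n''(b)(|t|-b)_+\,\rd b$. We substitute $t=rZ$, take expectations, and let $n\to\infty$ using \eqref{eq:mk}. This gives
\begin{equation}\label{eq:representation}
  h\big(\rho(1-r^2)\big)=h(\rho)+\int_0^\infty G(b)\,m_1(r,b)\,\rd b.
\end{equation}

\medskip
\emph{Step 3: truncation and sampling.}
Let $b_0:=2\sqrt{\log(6A/\eta)}$ and
\[
  I:=\{b\in[0,b_0]:|G(b)|\leq6A^2/\eta\}.
\]
By \eqref{eq:mk}, the set where $|G|>6A^2/\eta$ contributes at most $\eta/2$ to the integral in \eqref{eq:representation}. By the Cauchy--Schwarz inequality, the set $b>b_0$ contributes at most $3Ae^{-b_0^2/4}=\eta/2$.

Take $w$ standard Gaussian in $\dR^d$, take $b$ uniform on $[0,b_0]$ and independent of $w$, and put $a:=b_0G(b)1_I(b)$. Then
\[
  \dE X(x)=\int_IG(b)\,m_1(\|x\|,b)\,\rd b.
\]
By \eqref{eq:mk}, Lemma~\ref{lem:sampling} applies with $K=6b_0A^2/\eta$ and $V=3b_0A^2$. Adding the constant $h(\rho)$, we obtain a network within $2\eta$ of $h(\rho(1-\|x\|^2))$ on $B^d$. By \eqref{eq:step1} it satisfies \eqref{eq:approx}. Both $b_0$ and $\ell$ are at most $C(\xi+\log(1/\eta))$, so its width is at most
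\[
  Cd\ell^2b_0A^2\eta^{-3}\leq Cd\,\xi^3\eta^{-10}e^{\pi\xi/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{it:upper}]
By \eqref{eq:kappa}, the function $f\circ\sech$ is $\frac12$-Lipschitz. The Favard--Akhiezer--Krein inequality \eqref{eq:favard} gives $\cE_\xi(f\circ\sech)\leq\pi/(4\xi)$. We apply Proposition~\ref{prop:upper} with
\[
  \xi=\frac{\pi}{4\eps(1-\eps)},\qquad\eta=\frac{\eps^2}4,
\]
and note that $\frac{\pi\xi}2=\frac{\pi^2}{8\eps}+\frac{\pi^2}{8(1-\eps)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}\ref{it:lower} (lower bound)}\label{sec:lower}

\textit{Overview of the proof.}
The terms of a bounded ridge sum can be arbitrarily large, so we cannot estimate them separately. Instead, we express the derivatives of its Gaussian means, with respect to the variance, as traces of matrices of rank at most $N$, up to a small error. This gives Cauchy estimates with constant $2\sqrt N$ (Lemma~\ref{lem:trace}).

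A Gaussian mean blurs the radius on the scale $d^{-1/2}$, which may be much larger than $\eps$. A polynomial weight removes this blur at a negligible cost (Lemma~\ref{lem:weight}). It follows that the profile is close to a polynomial in $r^2$ of size about $\sqrt N$ on a complex disc (Lemma~\ref{lem:analytic}). Finally, a harmonic majorant and a rescaling at one radius produce an entire function of controlled exponential type (Proposition~\ref{prop:lower}).

\begin{lemma}[Rank inequality]\label{lem:trace}
For each $\delta\in(0,1)$ there are $\theta>0$ and $d_0$ with the following property. Let $d\geq d_0$, and let $F:\dR^d\to[-1,1]$ be a Borel function that agrees on the ball $\|x\|^2\leq(1+\delta)d$ with a ridge sum of length $N$. Then
\[
  \Big|\int F\,\Delta^j\gamma_d\Big|\leq2\sqrt{N\,(2j)!}\qquad(0\leq j\leq\theta d).
\]
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $k:=2j\geq2$. For a Schwartz function $\psi$, consider the symmetric $k$-tensor $T[\psi]:=\int F\,\nabla^k\psi$ as a $d^j\times d^j$ matrix. Its trace is $\int F\Delta^j\psi$. Its range consists of symmetric tensors, so its rank is at most $D_j$. Its Hilbert--Schmidt norm is given by
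\begin{equation}\label{eq:HS}
  \|T[\psi]\|^2=\sum_{|\nu|=k}\frac{k!}{\nu!}\Big(\int F\,\partial^\nu\psi\Big)^2.
\end{equation}
Bessel's inequality for the Hermite polynomials gives $\|T[\gamma_d]\|^2\leq k!$.

Suppose that $\psi$ is supported in the ball on which $F$ has the form \eqref{eq:ridge}. Any derivative of $\psi$ that includes a direction orthogonal to $w_i$ integrates to zero against $g_i(\ip{w_i}x)$. Thus $T[\psi]$ is a linear combination of the tensors $w_i^{\otimes k}$, and has rank at most $N$.

A matrix $T$ of rank $m$ has trace at most $\sqrt m\,\|T\|$ in absolute value. So, if $\gamma_d=\psi+\phi$ with $\psi$ supported in that ball, then
\begin{equation}\label{eq:split}
  \Big|\int F\Delta^j\gamma_d\Big|\leq\sqrt N\,\|T[\psi]\|+\sqrt{D_j}\,\|T[\phi]\|
  \leq\sqrt N\Big(\sqrt{k!}+2\sqrt{D_j}\,\|T[\phi]\|\Big).
\end{equation}

To choose $\phi$, we use a standard cutoff obtained by repeated convolution, as in \cite[Section~1.3]{Hor90}. Start with a smooth function that increases from $0$ to $1$ on an interval of length $1$, and convolve it $k$ times with $\frac121_{[-1,1]}$. The result $\chi$ satisfies $|\chi^{(l)}|\leq1$ for $0\leq l\leq k$. For small $\theta$ and large $d$ we have $2k+1\leq\delta d/4$. After a translation, we may therefore assume that $\chi(s)=0$ for $2s\leq(1+\delta/2)d$ and $\chi(s)=1$ for $2s\geq(1+\delta)d$. Put
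\[
  \phi(x):=u(\|x\|^2/2),\qquad u(s):=(2\pi)^{-d/2}e^{-s}\chi(s).
\]
Then $\psi=\gamma_d-\phi$ has the required support, and $|u^{(l)}(s)|\leq2^k(2\pi)^{-d/2}e^{-s}$ for $l\leq k$.

Let $\Omega:=\{x:\|x\|^2\geq(1+\delta/2)d\}$. For $|\nu|=k$, the chain rule gives
\[
  \partial^\nu\phi(x)=\sum_{2\mu\leq\nu}\frac{\nu!\,x^{\nu-2\mu}}{2^{|\mu|}\mu!\,(\nu-2\mu)!}\,u^{(k-|\mu|)}(\|x\|^2/2).
\]
Consequently
\[
  |\partial^\nu\phi(x)|\leq2^k\gamma_d(x)1_\Omega(x)\prod_{i=1}^dp_{\nu_i}(|x_i|),
  \qquad p_n(t):=\sum_{2m\leq n}\frac{n!\,t^{n-2m}}{2^mm!\,(n-2m)!}.
\]
Let $Z,Z'$ be independent standard real Gaussian variables. Then $p_n(t)=\dE(t+Z')^n$ and $p_n^2$ is even, so
\[
  \dE p_n(|Z|)^2\leq\dE(Z+Z')^{2n}\leq4^nn!.
\]
By \eqref{eq:chisquare}, the Gaussian measure of $\Omega$ is at most $e^{-c_\delta d}$ for some $c_\delta>0$. The Cauchy--Schwarz inequality now yields $\|\partial^\nu\phi\|_{L^1}^2\leq16^k\nu!\,e^{-c_\delta d}$. Inserting this in \eqref{eq:HS}, we get
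\[
  4D_j\|T[\phi]\|^2\leq k!\cdot4D_k^2\,16^ke^{-c_\delta d}.
\]
Finally, $D_k\leq(e(d+k)/k)^k$ and $k\leq2\theta d$. So the factor multiplying $k!$ is at most $1$ when $\theta$ is small and $d$ is large, both in terms of $\delta$ only. The lemma follows from \eqref{eq:split}.
\end{proof}

For the rest of this section, $Z$ is a standard Gaussian vector in $\dR^d$ and $\alpha:=d/2$. The variable $S:=\|Z\|^2/2$ has the Gamma law of shape $\alpha$. We denote its monic orthogonal polynomials by $\pi_l$, see Appendix~\ref{app:laguerre}.

\begin{lemma}[A localizing weight]\label{lem:weight}
For every integer $L$ with $2\leq L\leq\alpha$, there are a number $s_0>0$ and a polynomial $q\geq0$ of degree at most $2L$ such that
\[
  |s_0-\alpha|\leq5\sqrt{L\alpha},\quad
  \dE q(S)=1,\quad
  \dE\big[q(S)(S-s_0)^2\big]\leq\frac{400\alpha}L,\quad
  \dE q(S)^2\leq81^L.
\]
\end{lemma}

\begin{proof}
By Gershgorin's theorem for the Jacobi matrix \eqref{eq:jacobi}, all $L$ zeros of $\pi_L$ are within $2L+2\sqrt{2L\alpha}\leq5\sqrt{L\alpha}$ of $\alpha$. Hence there are two zeros $s_0<s_1$ with $s_1-s_0\leq20\sqrt{\alpha/L}$. Put
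\[
  Q(s):=\frac{\pi_L(s)}{(s-s_0)(s-s_1)},\qquad q:=\frac{Q^2}{\dE Q(S)^2}.
\]
Gauss quadrature at the zeros of $\pi_L$ has positive weights and is exact for $Q^2$ and for $(s-s_0)^2Q^2$. Since $Q$ vanishes at all nodes other than $s_0$ and $s_1$, we obtain $\dE[q(S)(S-s_0)^2]\leq(s_1-s_0)^2$. The last bound follows from \eqref{eq:hyper}, because $Q(S)$ is a polynomial of degree at most $2L$ in $Z$.
\end{proof}

We now consider dimensions $d_n$, accuracies $\eps_n$, and $1$-Lipschitz profiles $f_n$ such that
\begin{equation}\label{eq:sequence}
  \eps_n\to0,\qquad d_n\eps_n\to\infty,\qquad\eps_n\log\sR(f_n;d_n,\eps_n)\to\lambda<\infty.
\end{equation}

\begin{lemma}[Analytic approximation of the profile]\label{lem:analytic}
Assume \eqref{eq:sequence} and $f_n(\frac12)=0$. For each $\delta\in(0,\frac14)$ there are real polynomials $h_n$ such that, uniformly as $n\to\infty$,
\begin{align}
  |h_n(z)|&\leq\exp\Big(\frac{\lambda+o(1)}{2\eps_n}\Big)
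  &&\text{for }z\in\dC,\ |z-(1-2\delta)|\leq1-2\delta,\label{eq:hdisc}\\
  |h_n(r^2)-f_n(r)|&\leq(1+o(1))\,\eps_n
  &&\text{for }r>0,\ 2\delta\leq r^2\leq1-2\delta.\label{eq:hreal}
\end{align}
\end{lemma}

\begin{proof}
We take $n$ large and omit it from the notation. Let $F$ be a ridge sum of length $N=\sR(f;d,\eps)$ satisfying \eqref{eq:approx}, and redefine it to be zero outside $B^d$. Then $|f|\leq\frac12$ and $|F|\leq1$. Put
\[
  M:=2\sqrt N,\qquad t_0:=1-\delta,\qquad
  J:=\Big\lceil\frac{\lambda+1}{\delta\eps}\Big\rceil,\qquad
  L:=1+\Big\lceil\frac1{\eps\sqrt{d\eps}}\Big\rceil.
\]
By \eqref{eq:sequence}, we have $L\ll J\ll d$ and $Ld\eps^2\to\infty$.

\medskip
\emph{Step 1: Gaussian means.}
For $t>0$, let $F_t(x):=F(\sqrt{t/d}\,x)$ and
\[
  H(t):=\dE F_t(Z)=\dE\bar F\big(\sqrt{tS/\alpha}\big).
\]
The function $H$ is smooth, and the heat equation gives $t^jH^{(j)}(t)=2^{-j}\int F_t\Delta^j\gamma_d$. For $t\leq t_0$, Lemma~\ref{lem:trace} applies to $F_t$. Since $(2j)!\leq4^j(j!)^2$, we obtain
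\begin{equation}\label{eq:cauchy}
  |H^{(j)}(t)|\leq M\,j!\,t^{-j}\qquad(0<t\leq t_0,\ 0\leq j\leq J).
\end{equation}

\medskip
\emph{Step 2: removing the blur.}
Take $q$ and $s_0$ from Lemma~\ref{lem:weight}, and note that $s_0/\alpha\to1$. Expand $q=\sum_{l\leq2L}c_l\pi_l/l!$. Since $\dE\pi_l(S)^2=l!\,(\alpha)_l\geq(l!)^2$, we have $|c_l|\leq9^L$. Define
\[
  \cD:=\sum_{l=0}^{2L}c_l\,\frac{t^l}{l!}\,\frac{\rd^l}{\rd t^l}.
\]
By \eqref{eq:laguerre}, $\cD H(t)=\dE\big[q(S)\bar F(\sqrt{tS/\alpha})\big]$.

Let $0<r\leq1-\delta$. For every $r'\geq0$ we have
\[
  |\bar F(r')-f(r)|\leq\eps+|r'-r|/\delta.
\]
For $r'\leq1$ this follows from \eqref{eq:approx}, and for $r'>1$ the left side is at most $\frac12$. We take $r'=r\sqrt{S/s_0}$, so that $|r'-r|\leq|S-s_0|/s_0$. Lemma~\ref{lem:weight} then gives
\begin{equation}\label{eq:deblur}
  \big|\cD H(r^2\alpha/s_0)-f(r)\big|\leq\eps+\frac{20\sqrt{\alpha/L}}{\delta s_0}=(1+o(1))\,\eps.
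\end{equation}

\medskip
\emph{Step 3: Taylor expansion.}
Let $P$ be the Taylor polynomial of $H$ at $t_0$ of degree less than $J$. Since $L\ll J=O(1/\eps)$,
\[
  \Gamma:=9^LJ\sum_{l=0}^{2L}\frac{(2J)^l}{l!}\leq9^LJ\Big(\frac{eJ}L\Big)^{2L}=e^{o(1/\eps)}.
\]
On the disc $|z-t_0|\leq t_0$, the estimate \eqref{eq:cauchy} gives $|P^{(l)}(z)|\leq Mt_0^{-l}J^{l+1}$. As $|z|\leq2t_0$ there,
\begin{equation}\label{eq:Pdisc}
  |\cD P(z)|\leq M\Gamma=\exp\Big(\frac{\lambda+o(1)}{2\eps}\Big)\qquad(|z-t_0|\leq t_0).
\end{equation}
For $\delta\leq t\leq t_0$ and $l\leq2L$, Taylor's formula and \eqref{eq:cauchy} give
\[
  |(H-P)^{(l)}(t)|\leq\frac{M\,J!}{(J-l-1)!}\int_t^{t_0}\frac{(s-t)^{J-l-1}}{s^J}\,\rd s
  \leq MJ^{l+1}(1-\delta)^{J-l-1}t^{-l-1}.
\]
Summing over $l$, we find that
\begin{equation}\label{eq:remainder}
  |\cD H(t)-\cD P(t)|\leq\frac2\delta M\Gamma e^{-\delta J}=o(\eps)\qquad(\delta\leq t\leq t_0).
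\end{equation}
Set $h(z):=\cD P(z\alpha/s_0)$. The discs $|z-a|\leq a$ increase with $a>0$, and $\alpha/s_0\to1$. Hence \eqref{eq:Pdisc} implies \eqref{eq:hdisc}, while \eqref{eq:deblur} and \eqref{eq:remainder} imply \eqref{eq:hreal}.
\end{proof}

\begin{proposition}[From ridge sums to entire functions]\label{prop:lower}
Assume \eqref{eq:sequence}. Suppose that, for some $r_0\in(0,1)$,
\[
  \frac{f_n(r_0+\eps_ny)-f_n(r_0)}{\eps_n}\to\varphi(y)\qquad\text{for every }y\in\dR.
\]
Put $\kappa:=\kappa(r_0)$, and let $\xi>2\lambda/(\pi\kappa)$. Then there is an entire function $\Psi$, real on $\dR$, such that
\[
  \sup_{\dR}|\Psi-\varphi|\leq1
  \qquad\text{and}\qquad
  |\Psi(y)|\leq3\big(1+|y|/\kappa\big)e^{\xi|\Imag y|}\quad(y\in\dC).
\]
\end{proposition}

\begin{proof}
Subtracting constants, we may assume that $f_n(\frac12)=0$. Let $\tau_0>0$ satisfy $\sech\tau_0=r_0$. For $0<\tau_1<\tau_0<\tau_2$ and $0<p<\pi/4$, put
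\[
  E:=[-\tau_2,-\tau_1]\cup[\tau_1,\tau_2],\qquad
  \mathcal Q:=\{\tau\in\dC:|\Real\tau|\leq\tau_2,\ 0\leq\Imag\tau\leq p\}.
\]
On the upper half-plane, consider the positive harmonic function
\[
  \omega(\tau):=\frac{\Imag\tau}p+\frac2\pi\int_{\dR\setminus E}\frac{\Imag\tau}{|s-\tau|^2}\,\rd s.
\]
Its second term is twice the harmonic measure of $\dR\setminus E$. This term is at least $1$ on the vertical sides of $\mathcal Q$, and tends to $2$ at the points of $(-\tau_1,\tau_1)$. The first term equals $1$ on the top side. Thus $\liminf\omega\geq1$ at every point of $\partial\mathcal Q\setminus E$.

As $\tau\to\tau_0$,
\[
  \frac{\omega(\tau)}{\Imag\tau}\to\frac1p+\frac2\pi\int_{\dR\setminus E}\frac{\rd s}{(s-\tau_0)^2},
\]
and this limit can be made arbitrarily close to $4/\pi$. Since $2\lambda/\pi<\kappa\xi$, we can fix $p,\tau_1,\tau_2$, and $\lambda'>\lambda$ so that
\begin{equation}\label{eq:slope}
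  \tfrac12\lambda'\omega(\tau)\leq\kappa\xi\Imag\tau
  \qquad\text{for all $\tau$ near $\tau_0$ with $\Imag\tau>0$}.
\end{equation}

The function $\sech^2=1-\tanh^2$ maps $\mathcal Q$ to a compact subset of the disc $|z-1|<1$, and maps $E$ to a compact subset of $(0,1)$. For small $\delta$, these images lie in the ranges of $z$ and $r^2$ in \eqref{eq:hdisc} and \eqref{eq:hreal}. With the corresponding polynomials $h_n$, define
\[
  \Phi_n(\tau):=h_n(\sech^2\tau)-f_n(r_0),\qquad
  v_n(\tau):=\frac{\Phi_n(\tau)}{3(\tau-\tau_0+i\eps_n)}.
\]
The function $v_n$ is holomorphic near $\mathcal Q$. For large $n$, \eqref{eq:hreal} gives $|\Phi_n(\tau)|\leq2\eps_n+\frac12|\tau-\tau_0|$ on $E$, so $|v_n|\leq1$ there. By \eqref{eq:hdisc}, $|v_n|\leq e^{\lambda'/(2\eps_n)}$ on $\mathcal Q$. The maximum principle for subharmonic functions yields
\begin{equation}\label{eq:twoconstants}
  \log|v_n|\leq\frac{\lambda'}{2\eps_n}\,\omega\qquad\text{in the interior of }\mathcal Q.
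\end{equation}

Now put $\Psi_n(y):=\eps_n^{-1}\Phi_n(\tau_0-\eps_ny/\kappa)$. By \eqref{eq:slope}, \eqref{eq:twoconstants}, and the symmetry $\Phi_n(\bar\tau)=\overline{\Phi_n(\tau)}$, on each compact subset of $\dC$ we eventually have
\[
  |\Psi_n(y)|\leq3\big(1+|y|/\kappa\big)e^{\xi|\Imag y|}.
\]
By Montel's theorem, a subsequence converges locally uniformly to an entire function $\Psi$ with the same bound. For fixed real $y$,
\[
  \sech(\tau_0-\eps_ny/\kappa)=r_0+\eps_ny+O(\eps_n^2).
\]
Since the $f_n$ are $1$-Lipschitz, \eqref{eq:hreal} gives $|\Psi(y)-\varphi(y)|\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{it:lower}]
Let $\eps_n\to0$ and $d_n\eps_n\to\infty$. Fix $a>1$, and take
\[
  r_0=\frac1{\sqrt2},\qquad f_n(r):=\eps_n\varphi_a\Big(\frac{r-r_0}{\eps_n}\Big).
\]
Let $\lambda:=\liminf\eps_n\log\sR(f_n;d_n,\eps_n)$. As $a>1$ is arbitrary, it suffices to prove that $\lambda\geq\pi^2/(8a)$. We may assume that $\lambda$ is finite and, after passing to a subsequence, that \eqref{eq:sequence} holds.

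Here $\kappa=\frac12$. For any $\xi>4\lambda/\pi$, Proposition~\ref{prop:lower} gives a function $\Psi$ with $(-1)^k\Psi(2ak)\geq a-1>0$ for all integers $k$. So $\Psi(0)\neq0$, and $\Psi$ has at least $t/a-2$ zeros in $[-t,t]$. By Jensen's formula, as $R\to\infty$,
\[
  \frac Ra-O(\log R)\leq\frac1{2\pi}\int_0^{2\pi}\log|\Psi(Re^{i\vartheta})|\,\rd\vartheta\leq\frac{2\xi R}\pi+O(\log R).
\]
Hence $\xi\geq\pi/(2a)$. Letting $\xi$ decrease to $4\lambda/\pi$, we obtain $\lambda\geq\pi^2/(8a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}\label{sec:cone}

Put $\kappa:=\kappa(r_0)$. By scaling, $\cE_\xi(|\cdot|)=\beta/\xi$ for all $\xi>0$.

For the lower bound, suppose that \eqref{eq:sequence} holds along a subsequence, with $f_n=f$. Proposition~\ref{prop:lower} applies with $\varphi(y)=\frac12(|y|-y)$. For every $\xi>2\lambda/(\pi\kappa)$, the function $2\Psi(y)+y$ has exponential type at most $\xi$ and is within $2$ of $|y|$ on $\dR$. Thus $\beta/\xi\leq2$, and so $\lambda\geq\pi\beta\kappa/4$.

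For the upper bound, let $u:=f\circ\sech$, and let $\tau_0>0$ satisfy $\sech\tau_0=r_0$. Away from $\pm\tau_0$, the function $u$ is smooth with bounded second derivative. At each of these two points, $u'$ jumps by $\kappa$. Put $\xi_0:=\pi/(2\tau_0)$ and
\[
  \chi_\pm(\tau):=\frac{1\pm\sin(\xi_0\tau)}2,\qquad
  u_0(\tau):=\frac\kappa2\Big(\chi_+(\tau)|\tau-\tau_0|+\chi_-(\tau)|\tau+\tau_0|\Big).
\]
The functions $\chi_\pm$ are nonnegative on $\dR$, have sum $1$, and have exponential type $\xi_0$. Approximating the two absolute values separately, we get
\[
  \cE_\xi(u_0)\leq\frac{\beta\kappa}{2(\xi-\xi_0)}\qquad(\xi>\xi_0).
\]
Since $\chi_\pm(\pm\tau_0)=1$, the derivative $u_0'$ has the same jumps as $u'$. For $\pm\tau>\tau_0$ we have $u_0(\tau)=\pm\frac\kappa2(\tau-\tau_0\sin(\xi_0\tau))$. Therefore $u-u_0$ has a Lipschitz derivative on $\dR$, and \eqref{eq:jackson} gives
\[
  \cE_\xi(u)\leq\frac{\beta\kappa}{2\xi}+O(\xi^{-2}),
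\]
with a constant depending on $r_0$. We can thus choose $\xi=\beta\kappa/(2\eps)+O(1)$ with $\cE_\xi(u)\leq\eps-\eps^2$. Proposition~\ref{prop:upper}, with $\eta=\eps^2/4$, yields
\[
  \log\sN(f;d,\eps)\leq\frac{\pi\beta\kappa}{4\eps}+\log d+O\big(\log(1/\eps)\big).
\]
Since $\log d\ll1/\eps$, this matches the lower bound.\qed

\subsection{Proof of Theorem~\ref{thm:fine}}\label{sec:fine}

We begin with the explicit form of the comparison theorem of \cite{Osk97,KLM08}.

\begin{lemma}[Comparison with polynomials]\label{lem:KLM}
Let $F$ be a ridge sum of length $N$, and let $j\geq1$. There is a real polynomial $p$ of degree less than $j$ such that
\[
  \int_{B^d}\big(\bar F(\|x\|)-p(\|x\|^2)\big)^2\,\rd x\leq\frac N{D_j}\int_{B^d}F^2.
\]
\end{lemma}

\begin{proof}
The projection of $\bar F(\|x\|)$ in $L^2(B^d)$ onto the polynomials of degree less than $2j$ is radial. It therefore has the form $p(\|x\|^2)$ with $\deg p<j$. Let $\phi(x):=\bar F(\|x\|)-p(\|x\|^2)$ on $B^d$, and $\phi:=0$ elsewhere. Then $\int F\phi=\|\phi\|_2^2$.

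Give the real homogeneous polynomials of degree $j$ the inner product of $L^2(\sigma)$. Evaluation at a unit vector $w$ is represented by a polynomial $k_w$, and rotation invariance gives $\|k_w\|^2=D_j$. Let $e_1,\dots,e_m$ be an orthonormal basis of the span of $k_{w_1},\dots,k_{w_N}$, and put $\Pi:=D_j^{-1}\sum_le_l^2$. This polynomial is homogeneous of degree $2j$. On the unit sphere it satisfies
\[
  0\leq\Pi\leq1,\qquad\Pi(w_i)=1,\qquad\int\Pi^2\,\rd\sigma\leq\int\Pi\,\rd\sigma\leq\frac N{D_j}.
\]

The function $s\mapsto\int\phi(x)e^{-isx_1}\rd x$ is even and vanishes to order at least $2j$ at $0$. Hence $\widehat\phi(\zeta)=\|\zeta\|^{2j}\Theta(\|\zeta\|)$, where $\Theta$ is even and entire, and $\Theta(s)=O(e^{|\Imag s|})$. By Appendix~\ref{app:PW}, the function
\[
  \Pi(\zeta)\Theta(\|\zeta\|)=\Pi(\zeta/\|\zeta\|)\,\widehat\phi(\zeta)
\]
is the Fourier transform of some $\phi_1$ supported in $B^d$. Since $\widehat\phi$ is radial, Plancherel's theorem gives $\|\phi_1\|_2^2\leq(N/D_j)\|\phi\|_2^2$.

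The Fourier transforms of $\phi$ and $\phi_1$ agree on each line $\dR w_i$. So the measures $\phi\,\rd x$ and $\phi_1\,\rd x$ have the same image under $x\mapsto\ip{w_i}x$. It follows that
\[
  \|\phi\|_2^2=\int F\phi=\int F\phi_1\leq\sqrt{N/D_j}\,\|F\|_{L^2(B^d)}\|\phi\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:fine}]
We prove it with $c=c_0:=10^{-5}$. It is trivial for $\eps>1/100$, so let $\eps\leq1/100$ and $j:=\lfloor1/(50\eps)\rfloor\geq1/(100\eps)$.

Let $F$ be a ridge sum of length $N$ satisfying \eqref{eq:approx} for $f(r)=\eps\varphi_3(r/\eps)$. Then $|F|\leq4\eps$ on $B^d$. At least $4j$ consecutive intervals $I_k:=[6k\eps-\eps,6k\eps+\eps]$ lie in $[\frac12,1]$, and $(-1)^k\bar F\geq\eps$ on each of them. Group $4j$ of these into $2j$ disjoint pairs of neighbors.

The polynomial $p$ of Lemma~\ref{lem:KLM} has fewer than $j$ sign changes. So, for at least $j$ pairs, $p(r^2)$ does not change sign on the convex hull of the pair. On one interval of each such pair we have $|\bar F(r)-p(r^2)|\geq\eps$. In polar coordinates, after division by the volume $|B^d|$, the lemma gives
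\[
  d\,2^{1-d}\cdot2j\eps\cdot\eps^2\leq\frac N{D_j}\cdot16\eps^2.
\]
Since $D_j\geq(j/d)^{d-1}$ and $d\geq2$, we conclude that
\[
  N\geq\frac1{400}\Big(\frac1{200\,d\eps}\Big)^{d-1}\geq\Big(\frac{c_0}{d\eps}\Big)^{d-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:fine}]
Assume that $f(0)=0$. By \eqref{eq:favard}, there is an even real entire function $\Phi$, of type at most $2\pi/\eps$, within $\eps/3$ of $f(\min\{|r|,1\})$ on $\dR$. In particular, $|\Phi|\leq2$ on $\dR$.

Let $m:=\lceil1/\eps\rceil\geq\max\{d,4\}$, and let $k$ be the probability density proportional to $(\sin t/t)^{2m}$. Its normalizing factor is at most $2^m$, because $(\sin t/t)^2\geq\frac12$ on $[-1,1]$. Hence $\int_{|t|>y}k\leq(2/y)^m$ for $y\geq1$. The even function $W:=k*1_{[-9,9]}$ has exponential type at most $2m$, and
\[
  1-W\leq4^{-m}\leq\eps/6\ \text{ on }[-1,1],\qquad
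  0\leq W(r)\leq\min\{1,(18/r)^d\}\ \text{ for }r>0.
\]
So $U(x):=\Phi(\|x\|)W(\|x\|)$ is within $2\eps/3$ of $f(\|x\|)$ on $B^d$, and $\|U\|_2^2\leq8\cdot18^d|B^d|$.

By \eqref{eq:PL} and Appendix~\ref{app:PW}, the transform $\widehat U$ is supported in the ball of radius $R:=9/\eps$. Therefore $U(x)=\int\cos\ip\zeta x\,\rd\mu(\zeta)$ for a real, absolutely continuous measure $\mu$ on that ball. We bound its total variation by the Cauchy--Schwarz inequality and Plancherel's theorem. As $|B^d|^2\leq(2\pi e/d)^d$, this gives
\[
  \|\mu\|^2\leq(2\pi)^{-d}R^d|B^d|\,\|U\|_2^2\leq\Big(\frac C{d\eps}\Big)^d.
\]
We may assume that $\mu\neq0$. For $x\in B^d$ and $w=\zeta/\|\zeta\|$,
\[
  \cos\ip\zeta x=1-\|\zeta\|^2\int_0^1\cos(\|\zeta\|b)\,(|\ip wx|-b)_+\,\rd b.
\]
Draw $\zeta$ from $|\mu|/\|\mu\|$ and, independently, $b$ uniformly from $[0,1]$. Then $U-U(0)$ has the form required in Lemma~\ref{lem:sampling}, with $K=1+R^2\|\mu\|$ and $V=K^2$. We take $\eta=\eps/3$. Since $d\leq1/\eps$, we have $\ell\leq C\eps^{-2}$, and the width is at most
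\[
  C\eps^{-11}\Big(\frac C{d\eps}\Big)^d.
\]
Finally, $\eps^{-11}\leq C^d(d\eps)^{-11}$, which gives the stated bound.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:order} and Corollary~\ref{cor:regimes}}\label{sec:order}

A ridge sum of length less than $d$ is constant on some line through the origin. It cannot approximate $\|x\|$ on $B^d$ with error below $\frac12$. Hence
\begin{equation}\label{eq:trivial}
  \sR(d,\eps)\geq d\qquad(\eps\leq\tfrac14).
\end{equation}
Corollary~\ref{cor:regimes} follows from \eqref{eq:trivial} and Theorems~\ref{thm:sharp} and~\ref{thm:fine}.

For Theorem~\ref{thm:order}, put $\Lambda_0:=d\log(1+1/(d\eps))$, and note that $\Lambda_0\leq1/\eps$. If $d\eps\geq1$, then $\Lambda_0\geq(\log2)/\eps$, and the upper bound follows from Theorem~\ref{thm:sharp}\ref{it:upper}. If $d\eps\leq1$, it follows from Theorem~\ref{thm:fine}.

By \eqref{eq:trivial}, it remains to prove that $\log\sR(d,\eps)\geq c\Lambda_0$. We distinguish two cases.

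\medskip
\textbf{Case 1}: $d\eps\leq c_0^2/2$. Then $c_0/(d\eps)\geq(1+1/(d\eps))^{1/2}$, and Theorem~\ref{thm:fine} gives $\log\sR(d,\eps)\geq\Lambda_0/4$.

\medskip
\textbf{Case 2}: $d\eps>c_0^2/2$. Put $d':=\lfloor c_0^2/(2\eps)\rfloor<d$. If $d'\geq2$, then Case~1 gives
\[
  \log\sR(d,\eps)\geq\log\sR(d',\eps)\geq d'/4\geq c/\eps\geq c\Lambda_0.
\]
If $d'<2$, then $\Lambda_0\leq1/\eps\leq C$, and \eqref{eq:trivial} suffices.\qed

\begin{remark}[Other activations]\label{rem:activations}
Let $\varsigma$ be a locally bounded Borel activation satisfying \cite[Assumption~1]{SES19}. This means that every $L$-Lipschitz function that is constant on each side of $[-R,R]$ is within $\delta$ of a univariate $\varsigma$-network with at most $c_\varsigma RL/\delta$ units. In the proof of Lemma~\ref{lem:sampling}, the ridge function $X_i$ is $K\|w_i\|$-Lipschitz. Also $K\leq n$, and \eqref{eq:seminorm} gives $\sum_i\|w_i\|\leq6dn$. The network constructed there is thus within $\eps$, on $B^d$, of a $\varsigma$-network of width at most $6c_\varsigma dn^2/\eps$. Since $\log(1/\eps)\leq\Lambda(d,\eps)$ and $\Lambda(d,\eps/2)\leq2\Lambda(d,\eps)$, Theorem~\ref{thm:order} holds for $\varsigma$-networks, with $C$ depending on $\varsigma$.
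\end{remark}

\appendix

\section{Classical facts used in the proofs}\label{app:facts}

\subsection{Entire functions of exponential type}

If $\Phi$ is entire of exponential type at most $\xi$ and bounded on $\dR$, then \cite[Theorem~6.2.4]{Boa54}
\begin{equation}\label{eq:PL}
  |\Phi(\tau)|\leq e^{\xi|\Imag\tau|}\sup_{\dR}|\Phi|\qquad(\tau\in\dC).
\end{equation}
The Favard--Akhiezer--Krein inequality \cite[Chapter~V]{Akh56} states that every bounded $L$-Lipschitz function $u$ on $\dR$ satisfies
\begin{equation}\label{eq:favard}
  \cE_\xi(u)\leq\frac{\pi L}{2\xi}.
\end{equation}
If $u$, bounded or not, has an $L$-Lipschitz derivative, then
\begin{equation}\label{eq:jackson}
  \cE_\xi(u)\leq CL\xi^{-2}.
\end{equation}
To see this, convolve $u$ with $\xi k(\xi\,\cdot)$, where $k$ is an even Schwartz function with integral $1$ and spectrum in $[-1,1]$.

\subsection{Radial Paley--Wiener theorem}\label{app:PW}

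Let $\Theta$ be an even entire function with $\Theta(s)=O(e^{R|\Imag s|})$, and let $\Pi$ be a polynomial on $\dR^d$. Then the Fourier transform of $x\mapsto\Pi(x)\Theta(\|x\|)$, and likewise its inverse transform, is supported in the ball of radius $R$. Indeed,
\[
  \Big|\Imag\sqrt{z_1^2+\dots+z_d^2}\Big|\leq\|\Imag z\|\qquad(z\in\dC^d),
\]
so the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{Hor90} applies.

\subsection{Hermite polynomials and Gaussian estimates}

The Hermite polynomials are defined by $e^{st-s^2/2}=\sum_k\He_k(t)s^k/k!$. They satisfy $\He_k'=k\He_{k-1}$ and $\gamma_1^{(k)}=(-1)^k\He_k\gamma_1$. The functions $\He_k/\sqrt{k!}$ are orthonormal in $L^2(\gamma_1)$. For a standard real Gaussian variable $Z$, the generating function gives
\begin{equation}\label{eq:hermite}
  \dE\He_{2j}(rZ)=\frac{(2j)!}{2^jj!}(r^2-1)^j.
\end{equation}
Now let $Z$ be a standard Gaussian vector in $\dR^d$. For a polynomial $P$ of degree at most $k$, hypercontractivity \cite[Theorem~5.10]{Jan97} gives
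\begin{equation}\label{eq:hyper}
  \dE P(Z)^4\leq9^k\big(\dE P(Z)^2\big)^2.
\end{equation}
For $u>0$, Chernoff's bound gives
\begin{equation}\label{eq:chisquare}
  \dP\big(\|Z\|^2\geq(1+u)d\big)\leq\big((1+u)e^{-u}\big)^{d/2}.
\end{equation}

\subsection{Laguerre polynomials}\label{app:laguerre}

See \cite[Sections~3.4 and~5.1]{Sze75}. Let $S$ have density $s^{\alpha-1}e^{-s}/\Gamma(\alpha)$ on $(0,\infty)$. Its monic orthogonal polynomials are $\pi_l=(-1)^ll!\,L_l^{(\alpha-1)}$, and
\[
  \dE\pi_l(S)^2=l!\,(\alpha)_l,\qquad(\alpha)_l:=\alpha(\alpha+1)\cdots(\alpha+l-1).
\]
The zeros of $\pi_L$ are simple and positive. They are the eigenvalues of the symmetric tridiagonal matrix whose diagonal and off-diagonal entries are, respectively,
\begin{equation}\label{eq:jacobi}
  \alpha+2l\quad(0\leq l<L)\qquad\text{and}\qquad\sqrt{l(l+\alpha-1)}\quad(1\leq l<L).
\end{equation}
Gauss quadrature at these zeros has positive weights and is exact up to degree $2L-1$.

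The law of $vS$ has density $v^{-\alpha}e^{s(1-1/v)}$ with respect to the law of $S$. For $|v-1|<1$, this density is the generating function $\sum_l\pi_l(s)(v-1)^l/l!$. Differentiating at $v=1$, we obtain, for every bounded Borel function $g$,
\begin{equation}\label{eq:laguerre}
  t^l\frac{\rd^l}{\rd t^l}\dE g(tS)=\dE\big[g(tS)\pi_l(S)\big]\qquad(t>0).
\end{equation}

\subsection{Bernstein's inequality}

Let $X_1,\dots,X_n$ be independent copies of a real random variable $X$ such that $\dE|X|^p\leq\frac12p!\,v\,a^{p-2}$ for all integers $p\geq2$. Then, for $s>0$ \cite[Corollary~2.11]{BLM13},
\begin{equation}\label{eq:bernstein}
  \dP\Big(\Big|\frac1n\sum_{i=1}^nX_i-\dE X\Big|\geq s\Big)\leq2\exp\Big(-\frac{ns^2}{2(v+as)}\Big).
\end{equation}

\end{document}
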